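# Quantum fluctuations of skyrmions to all orders and the exact charge gap of the quantum Hall ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero point quantum fluctuations of quantum Hall skyrmions without a semiclassical expansion. For two-component electrons in the lowest Landau level, we prove that the classical bound $E\ge4\pi\rho_s|Q|$ holds as an operator inequality and is sharp. The proof covers the Coulomb interaction, with or without finite well width and gate screening. The Coulomb charge gap at $\nu=1$ and zero Zeeman energy is therefore exactly $\frac12\sqrt{\pi/2}\;e^2/\epsilon\ell_0$. We also bound the energy of a skyrmion with $K$ reversed spins from both sides, and show that a small Zeeman energy $g$ raises the gap by an amount of order $g^{1/3}$.

---

Magnetic resonance and transport experiments on quantum wells near filling factor $\nu=1$ show that an added charge reverses several spins [1]. The carriers are understood as skyrmions of the quantum Hall ferromagnet (QHF). Their standard description is the minimal field theory, a nonlinear $\sigma$ model with Coulomb and Zeeman terms [2,3]. In this theory a texture of charge $Q$ costs at least $4\pi\rho_s|Q|$, where $\rho_s$ is the spin stiffness [4]. On this basis Sondhi *et al.* [2] predicted that the charge gap tends to $8\pi\rho_s$ as the Zeeman energy vanishes.

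The minimal field theory is classical. It has been tested against Hartree-Fock (HF) states, variational wave functions and exact diagonalization [5,6]. Abolfath [7] added the zero point quantum fluctuations (ZPQF) at one loop. He reported a positive energy correction that decreases with the number $K$ of reversed spins, and a reduced spin at the core. Douçot, Kovrizhin and Moessner [8] later showed that holomorphic textures of the $\sigma$ model itself are undressed to all orders of the semiclassical expansion. For the electron problem, exact skyrmion states are known when the interaction is a contact potential [9]. Gao and Khalaf [10] recently turned such states into variational ones, whose energies for a screened Coulomb interaction extrapolate numerically to about $4\pi\rho_s$.

For Coulomb electrons, these approaches give expansions about a chosen texture, upper bounds, or results for small systems. They do not exclude a strongly fluctuating state of lower energy. Rigorous lower bounds have recently been obtained for spin-polarized fractional states [11], but we know of no proof that the Coulomb gap of the QHF has its classical value.

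In this article we give such a proof for the Hamiltonian $H$ of the lowest Landau level (LLL) on the infinite plane. Lengths are in units of the magnetic length $\ell_0$, and energies in units of $e^2/\epsilon\ell_0$. Let $E_Q(K)$ be the infimum of $H$ over all states of charge $Q$ with at most $K$ reversed spins. For a class of interactions that includes the usual models of quantum wells, we show that

$$
H\ \ge\ 4\pi\rho_s|Q|,\qquad \lim_{K\to\infty}E_Q(K)=4\pi\rho_s|Q| .\tag{1}
$$

For the Coulomb interaction, where $4\pi\rho_s=\frac14\sqrt{\pi/2}$, we also obtain

$$
\frac{3\pi}{32\sqrt{2(K+1)}}\ \le\ E_{\pm1}(K)-4\pi\rho_s\ \le\ \Big[\frac{3\pi^2}{128}+o(1)\Big]\sqrt{\frac{\ln K}{K}} .\tag{2}
$$

The lower bound holds for every $K$, and the upper bound as $K\to\infty$. At any Zeeman splitting $g\ge0$, the Coulomb charge gap obeys

$$
1.32\,g^{1/3}-g\ \le\ E_{\rm gap}(g)-8\pi\rho_s\ \le\ 4.40\,g^{1/3}+g .\tag{3}
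$$

These statements include the ZPQF in full. The new part is the lower bounds; the upper bounds use HF states of a known form. Our method is to write $H$ exactly in terms of the integer charges contained in discs of orbitals. It is a Landau level analogue of the Fefferman-de la Llave decomposition of the Coulomb potential [12]. We finish with a consequence for the spin at the core.

We begin with the model. Let $|j\rangle$, $j\ge0$, be the LLL orbitals in the symmetric gauge, $\mathbf R$ the guiding center, and $b$ its lowering operator, $b|j\rangle=\sqrt j\,|j-1\rangle$. With $t=q^2/2$, the unitary operator $T_{\mathbf q}=e^{i\mathbf q\cdot\mathbf R}$ has diagonal elements $\langle j|T_{\mathbf q}|j\rangle=e^{-t/2}L_j(t)$, where $L_j$ is a Laguerre polynomial.

In the ferromagnet all spin-up orbitals are filled. We work in the Fock space of $N_h$ spin-up holes and $N_e$ spin-down electrons added to this state, with $Q=N_h-N_e$ and $K=\min(N_h,N_e)$. For a bounded orbital operator $O$, define

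$$
\rho[O]=\sum_{jj'}O_{jj'}\big(c_{j'\uparrow}c^\dagger_{j\uparrow}-c^\dagger_{j\downarrow}c_{j'\downarrow}\big),\qquad \rho_{\mathbf q}=\rho[T_{\mathbf q}] .\tag{4}
$$

The Hamiltonian and its expectation value in a normalized state $\Psi$ are

$$
H=\frac12\int\!\frac{d^2q}{(2\pi)^2}V(q)\,e^{-t}\rho_{\mathbf q}^\dagger\rho_{\mathbf q},\qquad
\langle H\rangle=\int_0^\infty\! dt\,w(t)\,e^{-t}S(t).\tag{5}
$$

Here $w=V/4\pi$, and $S(t)$ is the angular average of $\|\rho_{\mathbf q}\Psi\|^2$. This is the usual projected interaction with a neutralizing background. Its energy is measured from the ferromagnet, at the particle-hole symmetric chemical potential. The energy of a bare hole or electron, and the standard stiffness [2,3], are given by

$$
E_{\rm qp}=\int_0^\infty\! w\,e^{-t}dt,\qquad 4\pi\rho_s=\int_0^\infty\! t\,w\,e^{-t}dt .\tag{6}
$$

Since $H$ conserves $N_h$ and $N_e$, it suffices to prove lower bounds with both fixed. In that case $S(t)\le(N_h+N_e)^2$. The antiunitary map $c_{j\uparrow}\leftrightarrow c^\dagger_{j\downarrow}$ preserves $H$ and $K$ and reverses $Q$, so we take $Q\ge0$.

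We assume that $E_{\rm qp}$ is finite and that

$$
w(t)=\int_0^\infty\! dv\,\phi(v)\,e^{-vt},\qquad \phi\ge0\ \text{ nonincreasing}.\tag{7}
$$

Finiteness of $E_{\rm qp}$ then implies $\phi(v)\to0$ as $v\to\infty$. The Coulomb potential has $w=1/\sqrt{8t}$ and $\phi=1/\sqrt{8\pi v}$. The potential $V=1/(q^2+\kappa^2)$ has $\phi\propto e^{-\kappa^2v/2}$, so positive mixtures of such potentials are allowed.

A well with transverse density profile $\eta(z)$ has $V=4\pi\langle\eta|(q^2-\partial_z^2)^{-1}|\eta\rangle$, with Dirichlet conditions on any metallic gates. The spectral resolution of $-\partial_z^2$ expresses this as such a mixture. Every well profile and every gate distance is therefore covered.

We now introduce the fluctuating variables. Let $|j;\mathbf r\rangle$ be the orbital $|j\rangle$ translated to the point $\mathbf r$, and let $n_{j\sigma}(\mathbf r)$ be its occupation. The charge in the first $n$ orbitals around $\mathbf r$ is

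$$
Q_n(\mathbf r)=\rho[\Pi_n(\mathbf r)]=\sum_{j<n}\big[1-n_{j\uparrow}(\mathbf r)-n_{j\downarrow}(\mathbf r)\big],\tag{8}
$$

where $\Pi_n(\mathbf r)=\sum_{j<n}|j;\mathbf r\rangle\langle j;\mathbf r|$. At fixed $\mathbf r$ these operators commute and have integer eigenvalues. Because there are two spin components, $|Q_{n+1}-Q_n|\le1$, and so $Q_n$ and $Q_{n+1}$ never have opposite signs. Hence

$$
Q_n(Q_n-1)\ge0,\qquad Q_nQ_{n+1}\ge0 .\tag{9}
$$

The first inequality is of the type used by Yamada for classical pair distributions [13].

Put $p_n(t)=\sum_{j<n}L_j(t)$, so that $p_0=0$ and $p_1=1$. The Weyl expansion $O=\int\frac{d^2q}{2\pi}\,{\rm tr}(OT^\dagger_{\mathbf q})\,T_{\mathbf q}$ gives

$$
Q_n(\mathbf r)=\int\frac{d^2q}{2\pi}\,e^{-i\mathbf q\cdot\mathbf r}e^{-t/2}p_n(t)\,\rho_{\mathbf q}.
$$

We abbreviate $\int_{\mathbf r}=\int d^2r/2\pi$. The completeness relation $\int_{\mathbf r}|j;\mathbf r\rangle\langle j;\mathbf r|=1$ and Plancherel's theorem yield

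$$
\int_{\mathbf r}\langle Q_n\rangle=nQ,\qquad
\int_{\mathbf r}\langle Q_nQ_k\rangle=\int_0^\infty\! dt\,p_np_k\,e^{-t}S(t).\tag{10}
$$

Comparing Eqs. (5), (9) and (10), we are led to expand $w$ in the products $p_n^2$ and $p_np_{n+1}$.

The coefficients of this expansion are explicit. Let $\xi$ and $\xi'$ be independent random variables with density $e^{-\xi}$ on $(0,\infty)$, and denote their average by a bar. Set $X_n=1/(e^{\xi/n}-1)$ and $X_0=0$, and define $X_n'$ in the same way from $\xi'$. The distribution function of $X_n$ is $G_n(v)=[v/(1+v)]^n$. Define

$$
\Phi_{nk}=\overline{\phi(X_n+X_k')}\qquad(n+k\ge1),\tag{11}
$$

$$
A_n=\frac{\Phi_{n-1,n}-\Phi_{n,n+1}}{n},\qquad
B_n=\frac{\Phi_{nn}}{n}-\frac{\Phi_{n+1,n+1}}{n+1}\qquad(n\ge1).\tag{12}
$$

Since $X_n$ increases to infinity with $n$, the symmetric array $\Phi_{nk}$ decreases to zero in each index. Therefore $A_n\ge0$ and $B_n\ge0$. The sum of $nA_n$ telescopes, and Eqs. (6) and (7) give

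$$
\sum_{n\ge1}nA_n=\Phi_{01}=\int_0^\infty\!\frac{\phi(v)\,dv}{(1+v)^2}=4\pi\rho_s .\tag{13}
$$

Consider first a step function, with $\phi(v)=1$ for $v<u$ and $\phi(v)=0$ otherwise. We claim that

$$
w(t)=\sum_{n\ge1}\big[A_n\,p_n(t)^2+B_n\,p_n(t)\,p_{n+1}(t)\big].\tag{14}
$$

To prove this we use a discrete wave equation, a device familiar from the linearization of orthogonal polynomials [14]. For a step, $\Phi_{nk}$ is the probability that $X_n+X_k'<u$. Thus

$$
\Phi_{nk}=\int_0^uG_n(u-v)\,G_k'(v)\,dv\quad(k\ge1),\qquad \Phi_{nk}\le G_1(u)^{n+k}.
$$

Also $|p_n|\le ne^{t/2}$, because $T_{\mathbf q}$ is unitary. All the sums below therefore converge absolutely.

Differentiation gives $G_n'=n(G_{n+1}-2G_n+G_{n-1})$. The convolution $C_{nk}=\int_0^uG_n'(u-v)G_k'(v)\,dv$ is symmetric in $n$ and $k$. Hence, for $n,k\ge1$,

$$
\begin{aligned}
n(\Phi_{n+1,k}-2\Phi_{nk}+\Phi_{n-1,k})&=C_{nk}=k(\Phi_{n,k+1}-2\Phi_{nk}+\Phi_{n,k-1}),\\
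n(p_{n+1}-2p_n+p_{n-1})&=-t\,p_n .
\end{aligned}\tag{15}
$$

The second line is the recurrence relation of the Laguerre polynomial $L^{(1)}_{n-1}=p_n$.

We also need the generating function

$$
\sum_{j\ge0}(1-y)\,y^jL_j(t)=e^{-ty/(1-y)} .\tag{16}
$$

At $y=v/(1+v)$ it reads $\sum_{n\ge1} G_n'(v)\,p_n/n=e^{-vt}$. Integrating over $0<v<u$ gives

$$
w=\sum_{n\ge1}\frac{\Phi_{n0}\,p_n}{n}.\tag{17}
$$

Now introduce

$$
U_{nk}=p_k\,(p_n\Phi_{n+1,k}-p_{n+1}\Phi_{nk}),\qquad
W_{nk}=p_n\,(p_k\Phi_{n,k+1}-p_{k+1}\Phi_{nk}).
$$

By Eq. (15),

$$
\frac{U_{nk}-U_{n-1,k}}{k}=\frac{p_np_k\,(C_{nk}+t\,\Phi_{nk})}{nk}=\frac{W_{nk}-W_{n,k-1}}{n}.
$$

Sum this over $1\le k\le n<\infty$. The left side telescopes to $-\sum_kU_{k-1,k}/k$, and the right side to $\sum_n(W_{nn}-W_{n0})/n$. Since $W_{n0}=-p_n\Phi_{n0}$, Eq. (17) gives

$$
w=-\sum_{n\ge1}\frac{U_{n-1,n}+W_{nn}}{n}
=\sum_{n\ge1}\frac{(\Phi_{n-1,n}-\Phi_{n,n+1})\,p_n^2+\Phi_{nn}\,p_n(p_{n+1}-p_{n-1})}{n}.
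$$

Shifting the index in the last term proves Eq. (14).

Next we multiply Eq. (14) by $e^{-t}S(t)$ and integrate. This may be done term by term, because $S$ is bounded, $\int_0^\infty e^{-t}p_n^2\,dt=n$, and the coefficients decay geometrically. With Eq. (10) we obtain

$$
H=\sum_{n\ge1}\int_{\mathbf r}\big[A_nQ_n^2+B_nQ_nQ_{n+1}\big].\tag{18}
$$

A general $\phi$ obeying Eq. (7) is a superposition of steps with the positive measure $-d\phi(u)$. Both sides of Eq. (18) are linear in $\phi$, and every term is nonnegative. By Tonelli's theorem, Eq. (18) therefore holds for all these interactions.

Subtracting $\sum_nA_n\int_{\mathbf r}Q_n=4\pi\rho_sQ$, which follows from Eqs. (10) and (13), we reach the central identity

$$
\boxed{\,H-4\pi\rho_sQ=\sum_{n\ge1}\int_{\mathbf r}\Big[A_n\,Q_n(Q_n-1)+B_n\,Q_nQ_{n+1}\Big]\,}\tag{19}
$$

Each term on the right is a nonnegative operator, by Eq. (9). This proves the inequality in Eq. (1).

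Equation (19) is the quantum counterpart of completing the square in the $\sigma$ model. For a contact potential $w$ is constant, only $A_1$ appears, and one recovers the positivity that underlies Ref. [9]. Some condition on the interaction is necessary, since in higher Landau levels a bare hole can cost less than $4\pi\rho_s$ [15].

The same identity gives the cost of limiting the number of reversed spins. We have $Q_{n+1}\ge Q_n-n_{n\downarrow}$, and this implies

$$
Q_nQ_{n+1}\ \ge\ Q_n-n_{n\downarrow}.
$$

Indeed, if $Q_n\le0$ the right side is nonpositive. If $Q_n=1$ the two inequalities coincide. If $Q_n\ge2$, then $Q_{n+1}\ge1$.

Integrating over $\mathbf r$, with $\int_{\mathbf r}n_{n\downarrow}=N_e=K$, gives $\int_{\mathbf r}Q_nQ_{n+1}\ge\max(nQ-K,0)$. Thus, for $Q\ge1$,

$$
E_Q(K)\ge Q\,\big[4\pi\rho_s+\mathcal B(K/Q)\big],\qquad
\mathcal B(x)=\sum_{n>x}(n-x)B_n .\tag{20}
$$

The function $\mathcal B$ is nonincreasing and is linear between integers. At an integer $x$, Eq. (12) gives $\mathcal B(x)=\sum_{n>x}\Phi_{nn}/n$. For a bare hole, $Q_n\in\{0,1\}$ and $Q_nQ_{n+1}=Q_n$, so Eq. (20) is an equality at $Q=1$, $K=0$.

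To evaluate the bound for the Coulomb interaction, define

$$
I(\delta)=\overline{\Big(\frac1{\xi+\delta}+\frac1{\xi'+\delta}\Big)^{-1/2}},\qquad
I(0)=\Gamma(\tfrac52)\int_0^1\!\sqrt{x(1-x)}\,dx=\frac{3\pi^{3/2}}{32}.\tag{21}
$$

The value at zero follows by changing variables to $\xi+\xi'$ and $x=\xi/(\xi+\xi')$. Since $X_n\le n/\xi$, we have

$$
\Phi_{nn}\ge\frac{I(0)}{\sqrt{8\pi n}}=\frac{3\pi}{64\sqrt{2n}} .
$$

At integer $x$ we use $\sum_{n>x}n^{-3/2}\ge2(x+1)^{-1/2}$, and between integers we use the convexity of $(x+1)^{-1/2}$. The result is

$$
\mathcal B(x)\ \ge\ \frac{c}{\sqrt{x+1}},\qquad c=\frac{3\pi}{32\sqrt2}\qquad(x\ge0).\tag{22}
$$

This proves the lower bound in Eq. (2).

We turn to the upper bounds, which show that Eq. (1) is sharp. Take $Q\ge1$ and the HF state [5] in which the occupied orbitals are

$$
\chi_j=\alpha_j|j\!\downarrow\rangle+\beta_j|j+Q\!\uparrow\rangle,\qquad \alpha_j^2+\beta_j^2=1,\qquad j\ge0,\tag{23}
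$$

with $\alpha_j,\beta_j\ge0$. It has charge $Q$. The number of reversed spins is a sum of independent variables equal to 0 or 1. Its mean is $\langle K\rangle=\sum_j\alpha_j^2$, which we take to be finite, and its variance is at most $\langle K\rangle$.

Let $P$ project on the occupied orbitals, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Wick's theorem gives

$$
\|\rho_{\mathbf q}\Psi\|^2=|\langle\rho_{\mathbf q}\rangle|^2+\|(1-P)T_{\mathbf q}P\|_2^2,\qquad
\langle\rho_{\mathbf q}\rangle=e^{-t/2}\sum_{j\ge0}h_jL_j(t).
$$

Here $h_j=\alpha_{j-Q}^2-\alpha_j^2$, with the convention $\alpha_j=1$ for $j<0$.

Averaged over $\pm\mathbf q$, the exchange term is $\frac12\|[P,T_{\mathbf q}]\|_2^2$. By Duhamel's formula this is at most $\frac12\|[P,\mathbf q\cdot\mathbf R]\|_2^2$, whose angular average is $t\,\|[P,b]\|_2^2$. The last norm is the sum of $\|(1-P)bP\|_2^2$ and

$$
D=\|(1-P)b^\dagger P\|_2^2=\sum_{j\ge0}\Big(\sqrt{j+1}\,\alpha_j\beta_{j+1}-\sqrt{j+Q+1}\,\beta_j\alpha_{j+1}\Big)^2 .\tag{24}
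$$

The vectors $Pb\chi_{j+1}$ and $Pb^\dagger\chi_j$ have the same norm. Therefore

$$
\|(1-P)b\chi_{j+1}\|^2-\|(1-P)b^\dagger\chi_j\|^2=Q(\beta_{j+1}^2-\beta_j^2),
$$

while $\|(1-P)b\chi_0\|^2=Q\beta_0^2$. Summing over $j$ gives $\|[P,b]\|_2^2=Q+2D$, the Bogomolny identity of noncommutative solitons (cf. Ref. [16]). We conclude that

$$
\langle H\rangle-4\pi\rho_sQ\ \le\ 8\pi\rho_sD+E_H,\qquad
E_H=\int_0^\infty\! dt\,w\,e^{-t}|\langle\rho_{\mathbf q}\rangle|^2 .\tag{25}
$$

The operator $H-4\pi\rho_sQ$ is nonnegative and conserves the number of reversed spins. Hence $E_Q(K)-4\pi\rho_sQ$ is at most the right side of Eq. (25), divided by the probability of finding at most $K$ reversed spins.

For $Q=1$ we take the contact-model skyrmion [9] with a cutoff $\delta>0$:

$$
\alpha_j^2=s_{j+1},\qquad s_n=\frac{\Lambda}{\Lambda+n}\,e^{-n\delta/\Lambda}=\overline{y^{\,n}},\qquad y=e^{-(\xi+\delta)/\Lambda}.
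$$

Comparison with an integral, followed by Jensen's inequality, gives

$$
\langle K\rangle\le\Lambda\int_0^\infty\frac{e^{-\delta x}}{1+x}\,dx=\Lambda\,\overline{\ln(1+\xi/\delta)}\le\Lambda\ln(1+1/\delta).
$$

To bound $D$, put $f(n)^2=ns_n/(1-s_n)$. For real $x\ge0$ this extends to

$$
f(x)^{-2}=\frac1\Lambda\Big[e^{\delta x/\Lambda}+\int_0^\delta e^{sx/\Lambda}ds\Big].
$$

It follows that $|f'|\le\delta f/2\Lambda\le(\delta/2\sqrt\Lambda)\,e^{-\delta x/2\Lambda}$. By Eq. (24),

$$
D\le\sum_{n\ge1}[f(n)-f(n+1)]^2\le\int_0^\infty f'^2\,dx\le\delta/4 .
$$

Finally $h_j=\overline{(1-y)y^j}$, so Eq. (16) gives

$$
0\le\langle\rho_{\mathbf q}\rangle=\overline{\exp\Big(-\frac t2\coth\frac{\xi+\delta}{2\Lambda}\Big)}\le\overline{\exp\Big(-\frac{t\Lambda}{\xi+\delta}\Big)} .\tag{26}
$$

Now choose $\delta=K^{-1/2}$ and $\Lambda=(K-K^{3/4})/\ln(1+\sqrt K)$. By Chebyshev's inequality, the probability of more than $K$ reversed spins is at most $K^{-1/2}$. As $K\to\infty$ we have $D\to0$, and $E_H\to0$ by dominated convergence. This proves the limit in Eq. (1) for $Q=1$.

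For the Coulomb interaction, Eq. (26) gives $E_H\le\sqrt{\pi/8\Lambda}\;I(\delta)$. Here $I(\delta)\to I(0)$ and $\Lambda\sim2K/\ln K$, while $D=O(K^{-1/2})$. This proves the upper bound in Eq. (2). Its leading term is the classical Coulomb energy $3\pi^2/64\lambda$ of a Belavin-Polyakov texture of radius $\lambda=\sqrt{2\Lambda}$.

For $Q\ge2$ no cutoff is needed. We take

$$
\alpha_j^2=\frac{\Lambda^Q}{\Lambda^Q+\gamma_j},\qquad \gamma_j=(j+1)(j+2)\cdots(j+Q).
$$

Every term of Eq. (24) then vanishes, and $\langle K\rangle\le\Lambda\int_0^\infty dx/(1+x^Q)\le\pi\Lambda/2$.

Since $\gamma_j-\gamma_{j-1}=Q(j+1)\cdots(j+Q-1)$, we have $0\le\gamma_j-\gamma_{j-Q}\le Q^2\gamma_j^{1-1/Q}$. Put $x=\gamma_j^{1/Q}/\Lambda$. The inequality of arithmetic and geometric means, $Qx^{Q-1}\le(Q-1)x^Q+1$, gives

$$
0\le h_j\le\frac{Q^2}{\Lambda}\,\frac{x^{Q-1}}{1+x^Q}\le\frac{Q(Q-1)}{\Lambda}.
$$

Because $\sum_jh_j=Q$, it follows that $|\langle\rho_{\mathbf q}\rangle|\le Q$ and

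$$
\int_0^\infty|\langle\rho_{\mathbf q}\rangle|^2dt=\sum_jh_j^2\le\frac{Q^2(Q-1)}{\Lambda}.
$$

The function $w$ decreases with $t$. Under these two constraints, $\int w|\langle\rho_{\mathbf q}\rangle|^2dt$ is therefore largest when the weight is placed at the smallest $t$. Thus

$$
E_H\le Q^2\int_0^{(Q-1)/\Lambda}\!w(t)\,dt,\tag{27}
$$

which vanishes as $\Lambda\to\infty$. With $\Lambda=K/\pi$, Markov's inequality shows that at most $K$ spins are reversed with probability at least $1/2$. This completes the proof of Eq. (1).

For the Coulomb interaction, the right side of Eq. (27) is $Q^2\sqrt{(Q-1)/2\Lambda}$. Together with Eqs. (20) and (22), this gives

$$
\frac{c\,Q^{3/2}}{\sqrt{K+Q}}\ \le\ E_Q(K)-4\pi\rho_sQ\ \le\ Q^2\sqrt{\frac{2\pi(Q-1)}{K}}\qquad(Q\ge2,\ K\ge1).\tag{28}
$$

For multiply charged skyrmions, the excess energy is therefore exactly of order $K^{-1/2}$.

We next include the Zeeman energy, $H_Z=g(K+|Q|/2)$. We define the charge gap as the width of the interval of $\mu$ in which the ferromagnet minimizes $H+H_Z-\mu Q$:

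$$
E_{\rm gap}(g)=g+2\inf_{Q\ge1,\;K\ge0}\frac{E_Q(K)+gK}{Q}.\tag{29}
$$

Equation (1) gives $E_{\rm gap}(0)=8\pi\rho_s$ for every interaction obeying Eq. (7). The same value is obtained if only unit charges are allowed.

For the Coulomb interaction and $g>0$, we use the elementary minimum $\min_{x>0}(ax^{-1/2}+gx)=3(a^2g/4)^{1/3}$. Equations (20) and (22) then give

$$
E_{\rm gap}-8\pi\rho_s\ \ge\ g+2\min_{x\ge0}\Big[\frac{c}{\sqrt{1+x}}+gx\Big]\ \ge\ 6\Big(\frac{c^2g}{4}\Big)^{1/3}-g .
$$

The $Q=2$ trial state gives

$$
E_{\rm gap}-8\pi\rho_s\ \le\ g+\min_\Lambda\Big[\sqrt{8/\Lambda}+\frac{\pi g\Lambda}{2}\Big]=g+3(\pi g)^{1/3}.
$$

Since $6(c^2/4)^{1/3}>1.32$ and $3\pi^{1/3}<4.40$, this proves Eq. (3).

If only unit charges are allowed, the lower bound is unchanged. Equation (2) then gives an upper bound of order $(g|\ln g|)^{1/3}$, the form predicted in Ref. [2]. The absence of a logarithm in Eq. (3) agrees with the classical prediction that skyrmions bind in pairs at very small $g$ [17].

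References [6,7] also consider the level spacings $\Delta(K)=E_1(K)-E_1(K+1)$, which determine the Zeeman energies at which the spin of the skyrmion changes. Since $E_1(0)=E_{\rm qp}$, Eq. (1) yields the exact sum rule

$$
\sum_{K\ge0}\Delta(K)=E_{\rm qp}-4\pi\rho_s ,\tag{30}
$$

whose Coulomb value is $\frac14\sqrt{\pi/2}$. Quantum fluctuations may change the individual spacings, but they cannot change their sum. By Eq. (2), the limit $4\pi\rho_s$ is not reached at any finite $K$, so the optimal number of reversed spins diverges as $g\to0$.

Lastly we consider the length of the spin. The local polarization $\mathbf m(\mathbf r)$ is twice the mean spin in the orbital $|0;\mathbf r\rangle$. This orbital carries spin only when it is singly occupied, which has probability $1-\langle Q_1^2\rangle$. The excess electron density is $\delta n(\mathbf r)=-\langle Q_1\rangle/2\pi$. Hence

$$
|\mathbf m(\mathbf r)|\le1-\langle Q_1(\mathbf r)^2\rangle\le1-2\pi|\delta n(\mathbf r)| .
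$$

This elementary inequality shows that a reduction of the spin at the core, as found in Ref. [7], must occur in any state with charge at its core.

Equation (19) limits the total amount of moment lost through empty or doubly occupied orbitals. Keeping only the term with $A_1>0$, we find

$$
|Q|\ \le\ \int_{\mathbf r}\langle Q_1(\mathbf r)^2\rangle\ \le\ |Q|+\frac{\langle H\rangle-4\pi\rho_s|Q|}{A_1}.\tag{31}
$$

As the energy approaches its infimum, exactly one local moment is quenched per unit charge. The additional loss caused by fluctuations is $O(\sqrt{\ln K/K})$ for the lowest Coulomb states of unit charge with $K$ reversed spins.

Several questions remain open. The two sides of Eq. (2) differ by a factor of order $\sqrt{\ln K}$, and the constants in Eqs. (3) and (28) do not match. Our bounds control the total energy and do not fix the sign of the quantum correction at finite $K$, nor the full profile $m_z(r)$. For the smallest skyrmions they do not replace exact diagonalization. Landau level mixing and disorder lie outside the model. Within the LLL, however, the classical energy $4\pi\rho_s$ per unit charge is the exact threshold for charged excitations, and no quantum state lies below it.

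---

**References**

[1] S. E. Barrett, G. Dabbagh, L. N. Pfeiffer, K. W. West, and R. Tycko, Phys. Rev. Lett. **74**, 5112 (1995); A. Schmeller, J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, *ibid.* **75**, 4290 (1995).

[2] S. L. Sondhi, A. Karlhede, S. A. Kivelson, and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[3] D.-H. Lee and C. L. Kane, Phys. Rev. Lett. **64**, 1313 (1990); K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).

[4] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975); E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[5] H. A. Fertig, L. Brey, R. Côté, and A. H. MacDonald, Phys. Rev. B **50**, 11018 (1994); H. A. Fertig *et al.*, *ibid.* **55**, 10671 (1997).

[6] M. Abolfath, J. J. Palacios, H. A. Fertig, S. M. Girvin, and A. H. MacDonald, Phys. Rev. B **56**, 6795 (1997).

[7] M. Abolfath, *Quantum fluctuations of classical skyrmions in quantum Hall ferromagnets*, arXiv:cond-mat/9712260 (1997).

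[8] B. Douçot, D. L. Kovrizhin, and R. Moessner, Phys. Rev. B **93**, 094426 (2016); arXiv:1808.06783 (2018).

[9] A. H. MacDonald, H. A. Fertig, and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[10] Q. Gao and E. Khalaf, arXiv:2605.05292 (2026).

[11] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854 (2026); Q. Gao and T. Wang, arXiv:2610.21317 (2026). These works also obtain lower bounds from positivity constraints on local orbitals.

[12] C. Fefferman and R. de la Llave, Rev. Mat. Iberoamericana **2**, 119 (1986); C. Hainzl and R. Seiringer, arXiv:cond-mat/0102118 (2001).

[13] M. Yamada, Prog. Theor. Phys. **25**, 579 (1961).

[14] R. Szwarc, SIAM J. Math. Anal. **23**, 959 (1992).

[15] X.-G. Wu and S. L. Sondhi, Phys. Rev. B **51**, 14725 (1995).

[16] V. Pasquier, Phys. Lett. B **490**, 258 (2000).

[17] D. Lilliehöök, K. Lejnell, A. Karlhede, and S. L. Sondhi, Phys. Rev. B **56**, 6805 (1997); Yu. V. Nazarov and A. V. Khaetskii, Phys. Rev. Lett. **80**, 576 (1998).
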